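# A half-page proof of the strengthened Brooks theorem for oriented graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harutyunyan and Mohar proved that an oriented graph has dichromatic number at most $(1-e^{-13})\tilde\Delta$ when $\tilde\Delta=\max_v\sqrt{d^+(v)d^-(v)}$ is large. We give a half-page proof that quotes no theorem and works for all $\tilde\Delta\ge 11$. The earlier short proofs depend on a Brooks-type theorem for digraphs. We replace that theorem by one step: colour a longest alternating path alternately. In an independent final section we show that the theorem remains true when the geometric mean of $d^+(v)$ and $d^-(v)$ is replaced by their minimum, as conjectured by Kawarabayashi and Picasarri-Arrieta.

## 1. Introduction

An *oriented graph* is a finite digraph with no loops, parallel arcs or directed cycles of length two. A *$k$-dicolouring* colours the vertices with $k$ colours so that no directed cycle is monochromatic. The least such $k$ is the *dichromatic number* $\vec\chi(D)$. Put
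$$\tilde\Delta=\max_v\sqrt{d^+(v)\,d^-(v)},\qquad \Delta_{\min}=\max_v\,\min\{d^+(v),d^-(v)\}\le\tilde\Delta .$$

**Theorem A** (Harutyunyan and Mohar [5, Theorem 2.1]). *There is an absolute constant $\Delta_1$ such that every oriented graph $D$ with $\tilde\Delta\ge\Delta_1$ satisfies $\vec\chi(D)\le(1-e^{-13})\tilde\Delta$.*

### Known proofs

The original proof uses the Lovász Local Lemma and the inequalities of Azuma, Talagrand and Janson. It needs $\Delta_1$ of order at least $10^{10}$. Two deterministic proofs followed.

* Golowich [4] proved $\vec\chi\le\sqrt{2/3}\,\tilde\Delta+7/5$. He sets aside the vertices of small in- or out-degree and splits the rest, by Lovász's partition theorem [7], into parts of maximum degree at most 4. He dicolours each part with two colours by Mohar's directed Brooks theorem [8]. This adapts a strategy of Borodin–Kostochka and Catlin for undirected graphs.
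* Kawarabayashi and Picasarri-Arrieta [6, Section 3] proved $\vec\chi\le\tilde\Delta/\sqrt2+2$. This is the best bound and the shortest published derivation that I know. They follow Golowich's scheme with parts of maximum degree at most 5. They colour the parts by Picasarri-Arrieta's theorem [9] that oriented graphs satisfy $\vec\chi\le\max\{2,\Delta_{\min}\}$. That theorem is deduced in [9] from the directed Brooks theorem, applied to a critical subdigraph of an auxiliary digraph.

In both proofs the reduction to bounded degree is easy, and the work lies in the theorem that colours the parts.

The simplest proof of such a theorem that I know is due to Chang, DeBiasio, Kierstead, Wei and Yan [3, Section 3]; see also [10, Lemma 3.1]. It bounds the degrees in a minimum feedback arc set by an exchange argument. It then chooses a minimum feedback arc set with the fewest odd cycles and shows, by a second exchange, that this set is bipartite.

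### What is new

We prove the following from first principles.

**Theorem 1.** *Every oriented graph $D$ satisfies $\vec\chi(D)\le\sqrt{2/3}\,\tilde\Delta+2$.*

Since $1-e^{-13}-\sqrt{2/3}>0.183>2/11$, this gives Theorem A with $\Delta_1=11$.

The constant $\sqrt{2/3}$ and the reduction to degree 4 are Golowich's. The new part is the proof of Lemma 2, which is the step that carried the difficulty. It reads the colouring off a single path. It needs no Brooks theorem, connectivity argument, auxiliary digraph or feedback arc set. I have not found this argument in the literature. Section 2 is the entire proof of Theorem A, including the reduction.

Section 3 is a supplement and is not needed for Theorem A. It proves a new bound, $\vec\chi\le\frac67\Delta_{\min}+3$.

## 2. The proof

**Greedy step.** If a vertex $v$ has fewer than $k$ out-neighbours, then every $k$-dicolouring of $D-v$ extends to $D$: give $v$ a colour that no out-neighbour has. The same holds for in-neighbours.

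Call a path *alternating* if the directions of its arcs alternate, as in
$$\bullet\to\bullet\leftarrow\bullet\to\bullet\leftarrow\bullet .$$

**Lemma 2.** *An oriented graph $D$ in which every vertex has at most four neighbours has a 2-dicolouring.*

*Proof.* Use induction on the number of vertices. By the greedy step we may assume that all in- and out-degrees are at least 2, and hence exactly 2.

Let $P$ be a longest alternating path. Dicolour $D-V(P)$ red and blue by induction. Colour the tails of the arcs of $P$ red and their heads blue.

A red inner vertex of $P$ lies on no red directed cycle, because its two out-neighbours are its blue neighbours on $P$. A red end of $P$ has both out-neighbours on $P$, since otherwise $P$ could be extended. So a red directed cycle that meets $P$ consists only of ends of $P$. This is impossible, because every directed cycle has at least three vertices. The same argument with in-neighbours excludes blue directed cycles. ∎

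*Proof of Theorem 1.* Let $p=\lfloor\tilde\Delta/\sqrt6\rfloor+1$, so that $d^+(v)d^-(v)<6p^2$ for every $v$. We dicolour $D$ with $2p\le\sqrt{2/3}\,\tilde\Delta+2$ colours.

Split the vertices that have fewer than $5p$ neighbours into $p$ parts, possibly empty, with as few arcs inside parts as possible. Each such vertex has at most four neighbours in some part. It therefore has at most four in its own part, or moving it would improve the partition. By Lemma 2, we can dicolour each part with its own two colours.

Every remaining vertex has $d^++d^-\ge5p$. It must have $d^+<2p$ or $d^-<2p$, since otherwise
$$d^+d^-=(d^+-2p)(d^--2p)+2p(d^++d^-)-4p^2\ge6p^2 .$$
So the remaining vertices can be added one at a time by the greedy step. ∎

This completes the proof of Theorem A.

## 3. Supplement: the minimum in place of the geometric mean

The partition in Section 2 needs both degrees of a vertex to be bounded, so it gives nothing in terms of $\Delta_{\min}$. Kawarabayashi and Picasarri-Arrieta conjectured that, for some $\varepsilon>0$, every oriented graph satisfies
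$$\vec\chi(D)\le\big\lceil(1-\varepsilon)(\Delta_{\min}+1)+2\varepsilon\big\rceil. \tag{1}$$
This is [6, Conjecture 8.2], in the form for oriented graphs recorded in [3, Section 3]. The best bound reported there is $\vec\chi\le\Delta_{\min}-1$ for large $\Delta_{\min}$, due to Harutyunyan, Kawarabayashi, Picasarri-Arrieta and Puig i Surroca.

**Theorem 3.** *Every oriented graph $D$ satisfies $\vec\chi(D)\le\frac67\Delta_{\min}+3$.*

This proves (1) with $\varepsilon=1/20$. For $\Delta_{\min}\le20$ the greedy bound $\Delta_{\min}+1$ suffices. For $\Delta_{\min}\ge21$ we have $\frac67\Delta_{\min}+3\le(19\Delta_{\min}+21)/20$.

The proof quotes one result, the subcubic case of Brooks' theorem [2]: *an undirected graph with maximum degree at most 3 and no $K_4$ has a proper 3-colouring.* The arc exchange below comes from [1, 3], and minimising the number of cliques in a feedback arc set comes from [3]. The new ingredients are to let the exchange also recolour a vertex, and to finish by double counting.

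*Proof.* Let $p=\lfloor2\Delta_{\min}/7\rfloor+1$. We find a dicolouring with $3p$ colours. For each vertex $v$, let $S_v$ be either the set of all arcs leaving $v$ or the set of all arcs entering $v$, chosen so that $|S_v|<7p/2$.

**States.** A *state* is a pair $(c,F)$, where $c:V(D)\to\{1,\dots,p\}$ and $F$ is a set of arcs meeting every directed cycle that is monochromatic under $c$. We also regard $F$ as a simple undirected graph on $V(D)$. If this graph has a proper 3-colouring $c'$, then $v\mapsto(c(v),c'(v))$ is a $3p$-dicolouring of $D$.

To *move $v$ to colour $i$*, set $c(v)=i$ and replace the arcs of $F$ at $v$ by the arcs of $S_v$ whose other end has colour $i$. The result is again a state. Indeed, cycles avoiding $v$ are unaffected, and each monochromatic directed cycle through $v$ uses one of the inserted arcs.

Call a state *optimal* if it minimises $|F|$ and, subject to that, the number of copies of $K_4$ in $F$. Since $|S_v|<4p$, some move of $v$ leaves at most three arcs of $F$ at $v$. So in an optimal state $F$ has maximum degree at most 3, and each $K_4$ is a component of $F$. By Brooks' theorem we are done unless the optimal states contain a $K_4$. Suppose that they do.

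**Rooted states.** A *rooted state* is a triple $(c,F,v)$, where $(c,F)$ is optimal and $v$ lies in a $K_4$ of $F$. It is *pure* if the three arcs of $F$ at $v$ all leave $v$ or all enter $v$, and *mixed* otherwise. An orientation of $K_4$ has at most one source and at most one sink. Hence at most half of all rooted states are pure.

Put two rooted states in the same *class* if they have the same root $v$, the same colours outside $v$, and the same graph $F_0=F-v$. We obtain a contradiction by showing that more than half of each class is pure.

Fix a class. A *completion* is a pair $(i,A)$, with $A$ a set of arcs at $v$, such that taking $c(v)=i$ and $F=F_0\cup A$ gives a state. We have:

> $(*)$ Every completion has $|A|\ge3$. The completions with $|A|=3$ are exactly the members of the class. In each of these, $A$ joins $v$ to the three vertices of a triangle that is a component of $F_0$.

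Indeed, $|A|<3$ would contradict the minimality of $|F|$. If $|A|=3$ and $v$ lay in no $K_4$, the state would have one $K_4$ fewer than an optimal state. So $v$ lies in exactly one $K_4$, the state is optimal, and that $K_4$ is a component.

**Many members are pure.** The $p$ moves of $v$ give $p$ completions, one of each colour. Their sizes are at least 3 and sum to $|S_v|<7p/2$, so more than $p/2$ of them have size exactly 3. Thus more than $p/2$ colours occur as the colour of $v$ in a pure member.

**Few members are mixed.** We show that two distinct members $(i,A)$ and $(i,B)$ with the same colour are both pure. The mixed members then have distinct colours, none of which occurs in a pure member. So there are fewer than $p/2$ of them, which gives the contradiction.

Since $D$ is oriented, an arc at $v$ is determined by its other end. So $A$ and $B$ join $v$ to different triangle components of $F_0$, and in particular $A\cap B=\emptyset$. Set $c(v)=i$. Every monochromatic directed cycle with no arc in $F_0$ contains an arc of $A$ and an arc of $B$. These must be its two arcs at $v$, one entering and one leaving.

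Split $A\cup B$ into the set $I$ of arcs entering $v$ and the set $O$ of arcs leaving $v$. By the previous paragraph, both $(i,I)$ and $(i,O)$ are completions. Since $|I|+|O|=6$, statement $(*)$ shows that each of $I$ and $O$ has size 3 and joins $v$ to a triangle component of $F_0$. Therefore $\{I,O\}=\{A,B\}$, and both members are pure. ∎
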